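# An elementary proof of the Iosevich–Liu pinned distance theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosevich and Liu deduced their theorem on generalized pinned distance sets from a sharp local smoothing estimate for Fourier integral operators. We prove it directly, by integration by parts and Schur's test. The same argument gives a better exponent.

## 1. Introduction

Let $d\ge2$, let $\Phi$ be a real function on $\mathbb R^d\times\mathbb R^d$, and put
$$\Delta^y(E)=\{\Phi(x,y):x\in E\}.$$
Throughout, $E,F\subset\mathbb R^d$ are nonempty Borel sets and $\dim$ is Hausdorff dimension. Call $\Phi$ *curved at* $(x_0,y_0)$ if it is smooth near that point and satisfies two conditions.

**(R) Phong–Stein rotational curvature.** At $(x_0,y_0)$,
$$\det\begin{pmatrix}0&(\nabla_x\Phi)^T\\ \nabla_y\Phi&(\partial_{y_i}\partial_{x_j}\Phi)\end{pmatrix}\ne0 .$$
Equivalently, if $v\perp\nabla_x\Phi$ and $\alpha\nabla_y\Phi+(v\cdot\nabla_x)\nabla_y\Phi=0$, then $\alpha=0$ and $v=0$. Thus
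$$\Sigma=\{\nabla_y\Phi(x,y_0):\ x\text{ near }x_0,\ \Phi(x,y_0)=\Phi(x_0,y_0)\}$$
is a regularly parametrized hypersurface whose position vector is not tangent to it.

**(C) Sogge's cinematic curvature [So].** The Gaussian curvature of $\Sigma$ is nonzero.

The appendix explains a misprint in the statement of (C) in [IL]. The Euclidean distance is curved wherever $x_0\neq y_0$, with $\Sigma$ a piece of the unit sphere.

**Theorem A** (Iosevich–Liu [IL, Theorem 1.3]). *Let $\Phi$ be curved at every $(x,y)\in E\times F$ with $x\ne y$, and put $q=\frac{d-1}{d+1}\dim F$. There is a probability measure $\lambda$ on $F$ such that, for $\lambda$-a.e. $y$:*

1. *$\dim\Delta^y(E)\ge\beta$ if $\beta\le1$ and $\dim E+q>d-1+\beta$;*
2. *$\Delta^y(E)$ has positive Lebesgue measure if $\dim E+q>d$;*
3. *$\Delta^y(E)$ has nonempty interior if $\dim E+q>d+1$.*

### Previous work

The proof in [IL] rests on the sharp $L^2\to L^p_yL^2_t$ local smoothing estimate at $p=\frac{2(d+1)}{d-1}$ (see [MSS]). It is the only proof for general $\Phi$ that I know of.

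Peres and Schlag [PS] obtained such results with $\dim F-1$ in place of $q$. Versions assuming only (R), based on $L^2$ bounds for generalized Radon transforms, are in [ITU] and [GPPP]. They do not give Theorem A when $\dim F<\frac{d+1}2$.

More is known for special $\Phi$. For the Euclidean distance, Liu's $L^2$ identity [Li], which uses rotation invariance, reduces the problem to spherical averages of Fourier transforms. Known bounds for these, beginning with Mattila's [M1], then give the exponent below and better ones. See also [OO] and [BFOP] for the Euclidean distance, and [JLX] for Riemannian distances. The recently announced proof of Falconer's conjecture ([OA], see also [I+]) concerns the Euclidean distance.

### What is new

For $0\le b\le d$ put
$$\kappa(b)=\max\Big\{\min\Big(b,\frac{d-1}2\Big),\ b-1\Big\}.$$

**Theorem B.** *Let $\Phi$ be curved at every $(x,y)\in E\times F$ with $x\ne y$. Let $\lambda$ be any probability measure with compact support in $F$ such that*
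$$\lambda(B(y,r))\le Cr^b\qquad\text{for all }y\in\mathbb R^d,\ r>0. \tag{1}$$
*Put $D=\dim E+\kappa(b)-(d-1)$. Then for $\lambda$-a.e. $y$ the set $\Delta^y(E)$ has dimension at least $\min(D,1)$, has positive measure if $D>1$, and has nonempty interior if $D>2$.*

**Theorem B implies Theorem A.** It suffices to find $\lambda$ satisfying (1) with $\kappa(b)\ge q$. If $\dim F=0$, take a point mass and $b=0$. Otherwise take $b=q$ if $\dim F\le\frac{d+1}2$, and $b=q+1$ if $\dim F>\frac{d+1}2$. In both cases $\kappa(b)\geq q$ and $b<\dim F$, so Frostman's lemma provides $\lambda$. ∎

The main contribution is the proof. It uses no local smoothing, Fourier integral operators, $L^p$ estimates, interpolation or stationary phase expansions, and none of the distance theorems above.

The result is also stronger, since $\kappa(b)>\frac{d-1}{d+1}b$ unless $b=0$ or $b=\frac{d+1}2$. For general $\Phi$ and $0<b<\frac{d+1}2$ this improvement appears to be new. For example, if $\dim E>\frac{d+1}2$, a Borel set of pins $y$ with $|\Delta^y(E)|=0$ has dimension at most $d-\dim E$. The bound in [IL] is $\frac{d+1}{d-1}(d-\dim E)$.

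### The idea

Put an oscillating bump on a thin shell around each level set $\{x:\Phi(x,y)=t\}$. Two such bumps are almost orthogonal, except where their shells are tangent.

- By (C), tangencies occur only on small caps. Schur's test in $(y,t)$ then gives the exponent $\min(b,\frac{d-1}2)$.
- By (R), shells with the same $t$ and distinct nearby pins are never tangent. Schur's test in $y$ alone then gives $b-1$.

The techniques are classical. The $TT^*$ method also underlies [MSS], and pairing decay of order $\frac{d-1}2$ with a fractal measure goes back to [M1]. The cutoff in Lemma 2 is the usual device for bounding oscillatory integrals [St, Ch. VIII].

### Standard facts

For a finite measure $\mu$ on $\mathbb R^m$ and $\sigma>0$, write
$$\mathcal E_\sigma(\mu)=\int|\hat\mu(\xi)|^2|\xi|^{\sigma-m}\,d\xi .$$
We use two textbook facts [M2, Chs. 2, 3 and 5].

**(F1) Frostman's lemma.** If $0<a<\dim E$, there is a probability measure $\mu$ with compact support in $E$ such that $\mu(B(x,r))\le Cr^a$ for all balls and $\mathcal E_a(\mu)<\infty$.

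**(F2)** Let $\nu\neq0$ be a compactly supported finite measure on $\mathbb R$ with $\mathcal E_\sigma(\nu)<\infty$. Then its support has dimension at least $\min(\sigma,1)$. The support has positive measure if $\sigma\ge1$, since then $\hat\nu\in L^2$. It has nonempty interior if $\sigma>2$, since then $\hat\nu\in L^1$.

## 2. The curvature conditions in coordinates

Write $n=d-1$. In Sections 2–4 we fix a point $(x_0,y_0)$ at which $\Phi$ is curved.

By (R) we may assume $\partial_{x_d}\Phi(x_0,y_0)\ne0$. For each $y$ near $y_0$, we can therefore use
$$u=(x_1,\dots,x_n),\qquad s=\Phi(x,y)$$
as coordinates near $x_0$. The inverse map $x=X(u,s,y)$ is smooth in all variables. Let $(u_0,s_0)$ be the coordinates of $x_0$ when $y=y_0$.

Consider a second pin $y+r\omega$, with $|\omega|=1$ and $r\ge0$ small. Writing $X=X(u,s,y)$, we have
$$\Phi(X,y+r\omega)=s+r\theta(u),\qquad \theta(u)=\int_0^1\omega\cdot(\nabla_y\Phi)(X,y+wr\omega)\,dw. \tag{2}$$
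The function $\theta$ is jointly smooth in $u$ and the parameters $(s,y,r,\omega)$. Below, $\nabla\theta$ is its gradient in $u$.

**Lemma 1.** *Let $c\in(0,1)$ be small enough, and let $\Omega,I,V$ be the open balls of radius $c$ about $u_0,s_0,y_0$. For all $u,u'\in\Omega$, $s\in I$, $y\in V$, $0\le r\le2c$ and $|\omega|=1$,*
$$|\nabla\theta(u)|\le c\quad\Longrightarrow\quad|\theta(u)|\ge c\ \text{ and }\ |\nabla\theta(u')-\nabla\theta(u)|\ge c|u'-u|. \tag{3}$$

*Proof.* The assertion persists when $c$ decreases. By compactness of the sphere, it therefore suffices to prove it for $\omega$ in some neighbourhood of a given $\omega_0$. At the parameters $(s_0,y_0,0,\omega_0)$ the function $\theta$ equals $\theta_0=\omega_0\cdot\Gamma$, where
$$\Gamma(u)=(\nabla_y\Phi)(X(u,s_0,y_0),y_0)$$
parametrizes $\Sigma$.

If $\nabla\theta_0(u_0)\ne0$, then by continuity the premise of (3) never holds for small $c$ and $\omega$ near $\omega_0$.

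Otherwise $\omega_0$ is normal to $\Sigma$ at $\Gamma(u_0)$, so $\theta_0(u_0)\ne0$ by (R). The Hessian $H=\nabla^2\theta_0(u_0)$ is the second fundamental form of $\Sigma$, so $h=\min_{|v|=1}|Hv|>0$ by (C). For small $c\le h/2$ and $\omega$ near $\omega_0$, continuity gives $|\theta|\ge c$ and $\|\nabla^2\theta-H\|\le h/2$ on $\Omega$. Integrating $\nabla^2\theta$ along the segment from $u$ to $u'$ proves (3). ∎

It follows that, uniformly in the parameters,
$$|\{u\in\Omega:|\nabla\theta(u)|\le\rho\}|\lesssim\rho^n\qquad(\rho>0). \tag{4}$$
Indeed, for $\rho\le c$ this set has diameter at most $2\rho/c$, and for $\rho>c$ the bound is trivial.

Choose a real $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on a closed ball $U$ centred at $x_0$. Taking its support small and shrinking $V$, we arrange that $\operatorname{supp}\chi\subset X(\Omega\times I,y)$ for every $y\in V$.

## 3. Thin shells are almost orthogonal

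Fix $0<\varepsilon<\frac12$, an integer $N\ge d/\varepsilon$, and a real nonzero $\varphi\in C_c^\infty(-1,1)$. Let $\psi=\varphi^{(N)}$. For a function $g$ on $\mathbb R$ write $g_\delta(t)=\delta^{-1}g(t/\delta)$. For $0<\delta<1$, $y\in V$ and $t\in\mathbb R$, define
$$k_{y,t}(x)=\chi(x)\,\psi_\delta(t-\Phi(x,y)).$$
This function vanishes unless $t$ lies in the bounded interval $I+[-1,1]$. Implicit constants may depend on $\varepsilon$ and the other fixed data, but never on $\delta,\rho,y,y',s,t,t'$.

**Lemma 2.** *Let $y,y'\in V$ and $L=1+|y-y'|/\delta$. For every $t$,*
$$\text{(a)}\quad\int|\langle k_{y,t},k_{y',t'}\rangle|\,dt'\lesssim L^{-n/2+n\varepsilon},\qquad\qquad\text{(b)}\quad|\langle k_{y,t},k_{y',t}\rangle|\lesssim\delta^{-1}L^{-d}.$$

*Proof.* Write $y'=y+r\omega$. Changing variables and using (2),
$$\langle k_{y,t},k_{y',t'}\rangle=\int_I\psi_\delta(t-s)J(s,t')\,ds,\qquad J(s,t')=\int_\Omega\psi_\delta(t'-s-r\theta(u))\,A(u)\,du.$$
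Here $A=\chi(X)^2|\partial_sX_d|$ lies in $C_c^\infty(\Omega)$ and has uniformly bounded derivatives. Since $\|\psi_\delta\|_1\lesssim1$, it suffices to prove the two bounds for $\int|J(s,t')|\,dt'$ and $|J(s,t)|$ respectively, when $|t-s|\le\delta$. Both are trivial if $r\le2\delta/c$. So assume $r>2\delta/c$, and note that then $\delta/r\le 2/L$.

Fix $\zeta\in C_c^\infty(\mathbb R^n)$ supported in the unit ball and equal to $1$ on the ball of radius $\frac12$. For $0<\rho\le1$, split
$$A=A_0+A_1,\qquad A_0=\zeta(\nabla\theta/\rho)\,A.$$
On the support of $A_1$ we have $|\nabla\theta|\ge\rho/2$. There the vector field $W=\nabla\theta/|\nabla\theta|^2$ satisfies $W\cdot\nabla\theta=1$, so
$$\psi_\delta(t'-s-r\theta)=(-\delta/r)^N\,(W\cdot\nabla)^N\big[\varphi_\delta(t'-s-r\theta)\big].$$
Integrate by parts $N$ times. With $Pg=\operatorname{div}(gW)$, we get
$$J(s,t')=\int\psi_\delta(t'-s-r\theta)\,A_0\,du+\Big(\frac\delta r\Big)^N\int\varphi_\delta(t'-s-r\theta)\,P^NA_1\,du. \tag{5}$$
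On the support of $A_1$, the chain rule gives $|\partial^\alpha A_1|\lesssim\rho^{-|\alpha|}$ and $|\partial^\alpha W|\lesssim\rho^{-1-|\alpha|}$. Each term of $P^NA_1$ contains $N$ factors of $W$ and $N$ derivatives in all. Hence $|P^NA_1|\lesssim\rho^{-2N}$.

(a) Integrating in $t'$ and using (4) and (5),
$$\int|J(s,t')|\,dt'\lesssim\rho^n+(L\rho^2)^{-N}.$$
Take $\rho=L^{-1/2+\varepsilon}$. The first term is the required bound, and the second is $L^{-2\varepsilon N}\le L^{-2d}$.

(b) Take $\rho=c$ and $t'=t$. On the support of $A_0$ we have $|\theta|\ge c$ by (3), so $|t-s-r\theta|\ge cr-\delta>\delta$. The first term of (5) therefore vanishes. The second is $O(\delta^{-1}L^{-N})$, and $N\ge d$. ∎

## 4. The energy estimate

**Proposition 3.** *Let $\lambda$ satisfy (1). Let $\mu$ be a finite measure on $U$ with $\mathcal E_a(\mu)<\infty$, where $0<a<d$, and let $\nu_y$ be its image under $x\mapsto\Phi(x,y)$. If $0<\sigma<a+\kappa(b)-n$, then*
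$$\int_V\mathcal E_\sigma(\nu_y)\,d\lambda(y)<\infty.$$

*Proof.* Choose $\varepsilon$ in Section 3 so small that $\sigma<a+\kappa(b)-n-2d\varepsilon$.

**Step 1: Schur's test, twice.** For a family $(k_p)$ indexed by a measure space with measure $m$, put $Tf(p)=\langle f,k_p\rangle$. The operator $TT^*$ has the symmetric kernel $\langle k_p,k_{p'}\rangle$, so Schur's test gives
$$\int|\langle f,k_p\rangle|^2\,dm(p)\le\|f\|_2^2\ \sup_p\int|\langle k_p,k_{p'}\rangle|\,dm(p'). \tag{6}$$
Summing (1) over $O(\log(2/\delta))$ dyadic annuli about $y\in V$ gives, for fixed $\gamma>0$,
$$\int_V\big(1+|y-y'|/\delta\big)^{-\gamma}\,d\lambda(y')\lesssim\delta^{\min(b,\gamma)-\varepsilon}.$$

First apply (6) with $p=(y,t)$ and $dm=d\lambda\,dt$. By Lemma 2(a), the supremum is $O(\delta^{\min(b,n/2)-d\varepsilon})$.

Next fix $t$ and apply (6) with $p=y$ and $m=\lambda$. By Lemma 2(b), the supremum is $O(\delta^{b-1-\varepsilon})$. Integrate this estimate over the bounded range of $t$.

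The better of the two bounds is
$$\int_V\int|\langle f,k_{y,t}\rangle|^2\,dt\,d\lambda(y)\lesssim\delta^{\kappa(b)-d\varepsilon}\,\|f\|_2^2\qquad(f\in L^2(\mathbb R^d)). \tag{7}$$

**Step 2: from $f$ to $\mu$.** Let $R=\delta^{-1-\varepsilon}$ and define $f$ by $\hat f=\hat\mu\,1_{\{|\xi|\le R\}}$. Then
$$\|f\|_2^2\le R^{d-a}\,\mathcal E_a(\mu)\lesssim\delta^{a-d-d\varepsilon}.$$
Since $\chi=1$ on $U$, we have $\psi_\delta*\nu_y(t)=\int k_{y,t}\,d\mu$. The derivatives of $k_{y,t}$ of order $M$ are $O(\delta^{-1-M})$, so $|\hat k_{y,t}(\xi)|\lesssim\delta^{-1}(\delta|\xi|)^{-M}$. For a large fixed $M$, Fourier inversion gives
$$|\psi_\delta*\nu_y(t)-\langle f,k_{y,t}\rangle|\lesssim\int_{|\xi|>R}|\hat k_{y,t}(\xi)|\,d\xi\lesssim\delta^{\varepsilon M-1}R^d\le\delta^d.$$
The range of $t$ is bounded, so (7) yields
$$\int_V\|\psi_\delta*\nu_y\|_2^2\,d\lambda(y)\lesssim\delta^{a+\kappa(b)-d-2d\varepsilon}. \tag{8}$$

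**Step 3: integrate over scales.** Multiply (8) by $\delta^{-\sigma}$ and integrate over $0<\delta<1$. The right side is integrable by the choice of $\varepsilon$. By Plancherel's theorem,
$$\int_V\int|\hat\nu_y(\tau)|^2\Big(\int_0^1|\hat\psi(\delta\tau)|^2\delta^{-\sigma}\,d\delta\Big)\,d\tau\,d\lambda(y)<\infty.$$
Since $|\hat\psi|$ is even, the bracket equals
$$|\tau|^{\sigma-1}\int_0^{|\tau|}|\hat\psi(w)|^2w^{-\sigma}\,dw.$$
This is $\gtrsim|\tau|^{\sigma-1}$ for $|\tau|\ge1$, because $\hat\psi$ is analytic and not identically zero. The range $|\tau|<1$ contributes $O(1)$ to $\mathcal E_\sigma(\nu_y)$, because $\sigma>0$ and $|\hat\nu_y|\le\mu(U)$. ∎

## 5. Proof of Theorem B

We may assume $D>0$. Fix $0<\sigma<D$, and choose $a<\dim E$ with $\sigma<a+\kappa(b)-n$. Since $\kappa(b)\le n$, we have $a>0$. Take $\mu$ from (F1); it has no atoms.

For each $y_0\in\operatorname{supp}\lambda$, choose $x_0\in\operatorname{supp}\mu$ different from $y_0$, and let $U,V$ be as in Section 2. Apply Proposition 3 to the nonzero measure $\mu|_U$. For $\lambda$-a.e. $y\in V$, it gives a nonzero measure of finite $\sigma$-energy supported in the compact set
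$$\Phi(U\cap\operatorname{supp}\mu,\,y)\subset\Delta^y(E).$$
Finitely many such $V$ cover $\operatorname{supp}\lambda$, so such a measure exists for $\lambda$-a.e. $y$. Let $\sigma$ increase to $D$ along a sequence and apply (F2). This proves Theorem B, and hence Theorem A. ∎

## Appendix: the statement of the cinematic curvature condition

This appendix is not used in the proof.

Sogge's condition is the hypothesis of the local smoothing estimate applied in [IL]. It requires that, for fixed $(y,t)$, the cone
$$\{\tau(\nabla_y\Phi(x,y),-1):\ \Phi(x,y)=t,\ \tau\neq0\}$$
have $d-1$ nonzero principal curvatures. This is exactly (C).

Definition 1.2 in the arXiv version of [IL] prints "for any $t>0$, $x\in\mathbb R^d$", fixing $x$ instead of $y$. For functions of $x-y$ the two readings agree. In general $y$ must be the fixed variable, because otherwise Theorem A is false.

To see this, take $d=2$ and
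$$\Phi(x,y)=x_2+e^{x_1}y_1+e^{y_1}y_2 .$$
The determinant in (R) is $-e^{x_1+y_1}\neq0$. For fixed $x$ and $t$, the vector $\nabla_y\Phi$ traces the curve
$$y_1\mapsto\big(t-x_2+e^{x_1}(1-y_1),\ e^{y_1}\big),$$
which has nonzero curvature. Let $Z\subset\mathbb R$ be a Borel null set of dimension $1$, and put $E=\mathbb R\times Z$ and $F=\{0\}\times\mathbb R$. Then $\dim E+\frac13\dim F>2$, but $\Delta^y(E)=Z+y_2$ is null for every $y\in F$.

Likewise, "$t>0$" stands for the levels that a distance function takes off the diagonal. If other levels occur, the condition must be imposed there too, as the function $-e^{\Phi}$ shows with the same $\Phi$, $E$ and $F$.
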